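\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\mI}{\mathcal I}
\newcommand{\mA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[Large intersections for 3-point configurations]{A characterization of the 3-point configurations with Khintchine-type recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable abelian group. A pair of homomorphisms $\varphi,\psi:G\to G$ has the \emph{large intersections property} if
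$$\{g\in G:\mu(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A)>\mu(A)^3-\eps\}$$
is syndetic for all ergodic $G$-systems, measurable sets $A$, and $\eps>0$. Sufficient conditions were found by Ackelsberg, Bergelson, and Shalom and later by Ackelsberg. We determine all such pairs. The property holds if and only if one of $\varphi$, $\psi$, $\psi-\varphi$ has an image of finite index, or two of them have kernels whose sum has finite index (Theorem \ref{main}).

Under the first condition we prove a bound that is uniform in the group and the system (Theorem \ref{uniform}), and deduce two conjectures of Ackelsberg on popular differences. We also classify the families $\{q^{a_1},\dots,q^{a_k}\}$, of any length, that have large intersections in $(\Q_{>0},\cdot)$ (Theorem \ref{mult}). In particular, the property fails for four-term geometric progressions.
\end{abstract}

\maketitle
\tableofcontents

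\section{Introduction}

Throughout, $(G,+)$ is a countable abelian group, possibly finite. A \emph{$G$-system} $(X,\mu,(T_g)_{g\in G})$ is a measure-preserving action of $G$ on a standard probability space, and we write $T_gf=f\circ T_g$. The system is \emph{ergodic} if every invariant set has measure $0$ or $1$. A subset of $G$ is \emph{syndetic} if finitely many of its translates cover $G$. It is \emph{thick} if it contains a translate of every finite set, or equivalently if its complement is not syndetic.

\subsection{Khintchine-type recurrence and earlier work}

By Khintchine's theorem \cite{Kh}, the inequality $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$ holds for a syndetic set of $n$. Its analogue for longer configurations is the following property, studied in \cite{ABB,ABS}.

\begin{defn}
Homomorphisms $\varphi_1,\dots,\varphi_k:G\to G$ have the \emph{large intersections property} if
$$\Big\{g\in G:\mu\big(A\cap T_{\varphi_1(g)}^{-1}A\cap\dots\cap T_{\varphi_k(g)}^{-1}A\big)>\mu(A)^{k+1}-\eps\Big\}$$
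is syndetic whenever $A$ is a measurable set in an ergodic $G$-system and $\eps>0$.
\end{defn}

Bergelson, Host, and Kra \cite{BHK} showed that $\{n,2n\}$ and $\{n,2n,3n\}$ have this property in $\Z$, and that longer progressions do not. Bergelson, Tao, and Ziegler \cite{BTZ} obtained positive results in $\bigoplus\Z/p\Z$. In a general group, Ackelsberg, Bergelson, and Best \cite{ABB} proved it for pairs $\{\varphi,\psi\}$ such that the images of $\varphi$, $\psi$, and $\psi-\varphi$ all have finite index. Ackelsberg, Bergelson, and Shalom weakened this hypothesis.\footnote{Results in \cite{ABS} and \cite{A} are numbered as in the arXiv versions.}

\begin{thm}[\cite{ABS}, Theorems 1.11 and 1.13]\label{abs}
The pair $\{\varphi,\psi\}$ has the large intersections property if two of $\varphi$, $\psi$, $\psi-\varphi$ have images of finite index. If $\varphi$ and $\psi$ are multiplications by integers, one image of finite index is enough.
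\end{thm}

They asked whether one image of finite index is always enough \cite[Question 1.12]{ABS}. The strongest result we know of in this direction is due to Ackelsberg.

\begin{thm}[\cite{A}, Theorem 1.16]\label{ack}
Suppose that $\eta,\varphi',\psi',\theta_1,\theta_2$ are endomorphisms of $G$ such that $\eta$ and $\psi'-\varphi'$ have images of finite index and $\theta_1\circ\varphi'+\theta_2\circ\psi'$ is injective. Then $\{\varphi'\circ\eta,\psi'\circ\eta\}$ has the large intersections property.
\end{thm}

Counterexamples were known for particular pairs, such as corners in $\Z^2$ \cite{Chu,DS} and certain dilations of $\bigoplus\Z$ \cite[Theorem 1.14]{ABS}. The pairs with large intersections were classified for $G=\Z^2$ in \cite[Section 7]{ABS}. A weaker bound holds in great generality, by the following extension of a theorem of Chu \cite{Chu}.

\begin{thm}[Chu and Zorin-Kranich \cite{CZ}]\label{cz}
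Let $R,S$ be commuting measure-preserving actions of a countable amenable group which together act ergodically. For every measurable $A$ and $\eps>0$, the set of $g$ with $\mu(A\cap R_gA\cap R_gS_gA)>\mu(A)^4-\eps$ is syndetic.
\end{thm}

\subsection{Main results}

Our main theorem is a necessary and sufficient condition, valid in every countable abelian group.

\begin{thm}\label{main}
Let $\varphi,\psi:G\to G$ be homomorphisms. The pair $\{\varphi,\psi\}$ has the large intersections property if and only if at least one of the following holds:
\begin{itemize}
\item[(I)] one of $\varphi(G)$, $\psi(G)$, $(\psi-\varphi)(G)$ has finite index in $G$;
\item[(K)] one of $\ker\varphi+\ker\psi$, $\ker\varphi+\ker(\psi-\varphi)$, $\ker\psi+\ker(\psi-\varphi)$ has finite index in $G$.
\end{itemize}
Moreover, the property holds for all $G$-systems, ergodic or not, if and only if \textup{(K)} holds.
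\end{thm}

The sufficiency of (I) contains Theorems \ref{abs} and \ref{ack} and answers \cite[Question 1.12]{ABS} in full. We prove it in a quantitative form. For a finite set $\Xi\subseteq\widehat G$ and $\rho>0$, consider the Bohr set
$$B(\Xi,\rho)=\{g\in G:|\chi(g)-1|<\rho\text{ for all }\chi\in\Xi\}.$$

\begin{thm}\label{uniform}
For integers $m\ge1$, $r\geq0$ and reals $\rho,\eps\in(0,1]$ there is $c=c(m,r,\rho,\eps)>0$ with the following property. Let $R,S$ be commuting measure-preserving actions of a countable abelian group $G$ on $(X,\mu)$. Assume that
\begin{equation}\label{hyp}
\text{every $(R_g^{-1}S_g)_{g\in G}$-invariant set has measure $0$ or at least $1/m$.}
\end{equation}
Then for every measurable $f:X\to[0,1]$ and every $\Xi\subseteq\widehat G$ with $|\Xi|\le r$, the set
$$\Big\{g\in B(\Xi,\rho):\int f\cdot R_gf\cdot S_gf\,d\mu>\Big(\int f\,d\mu\Big)^3-\eps\Big\}$$
has lower Banach density at least $c$.
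\end{thm}

\subsection{Applications to multiplicative patterns}

Questions 1.18 and 1.19 of \cite{ABS} ask whether $\{q^a,q^b\}$ with $a,b$ coprime, and $\{q,q^2,q^3\}$, have the large intersections property in $(\Q_{>0},\cdot)$. Both answers are negative. Theorem \ref{main} and one further construction settle all families of powers.

\begin{thm}\label{mult}
Let $a_1,\dots,a_k$ be distinct nonzero integers. Then $\{q^{a_1},\dots,q^{a_k}\}$ has the large intersections property in $(\Q_{>0},\cdot)$ if and only if $k=1$, or $k=2$ and one of $|a_1|$, $|a_2|$, $|a_2-a_1|$ equals $1$.
\end{thm}

Thus the theorem of \cite{BHK} on four-term progressions has no multiplicative analogue. For pairs we also find the best exponent. Call $l>0$ \emph{admissible} for $(a,b)$ if the set of $q$ with $\mu(A\cap T_{q^a}^{-1}A\cap T_{q^b}^{-1}A)>\mu(A)^l-\eps$ is syndetic for all ergodic $(\Q_{>0},\cdot)$-systems, all $A$, and all $\eps>0$.

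\begin{thm}\label{exponent}
Let $a,b$ be distinct nonzero integers.
\begin{enumerate}[(i)]
\item If $1\in\{|a|,|b|,|b-a|\}$, the least admissible exponent is $3$.
\item If $1\notin\{|a|,|b|,|b-a|\}$ and $\gcd(a,b)=1$, the least admissible exponent is $4$.
\item If $\gcd(a,b)>1$, no exponent is admissible. In fact, for every $l$ there are an ergodic system and a set $A$ with $0<\mu(A)<1$ such that $\mu(A\cap T_{q^a}^{-1}A\cap T_{q^b}^{-1}A)\le\mu(A)^l$ for all $q\ne1$.
\end{enumerate}
\end{thm}

The example in (iii) was obtained in \cite[Theorem 1.14]{ABS} when $a,b$ share a prime factor that is large in terms of $l$. Any common factor greater than $1$ therefore suffices, which answers \cite[Question 1.15]{ABS}.

\subsection{Applications to patterns in $\Z^d$ and in finite groups}

In $\Z^d$, Theorem \ref{main} becomes a statement of linear algebra.

\begin{cor}\label{Zd}
A pair of $d\times d$ integer matrices $\{M_1,M_2\}$ has the large intersections property if and only if one of $M_1$, $M_2$, $M_2-M_1$ is nonsingular, or two of them have row spaces that meet only in $0$.
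\end{cor}

Since Theorem \ref{uniform} is uniform in $G$, it also has finitary consequences. Write $[N]=\{1,\dots,N\}$.

\begin{thm}\label{finitary}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item For each $m$ there is $c=c(m,\eps)>0$ such that, if $\varphi,\psi$ are endomorphisms of a finite abelian group $G$ with $[G:(\psi-\varphi)(G)]\le m$ and $A\subseteq G$ has size $\alpha|G|$, then at least $c|G|$ elements $g$ satisfy
$$|A\cap(A-\varphi(g))\cap(A-\psi(g))|>(\alpha^3-\eps)|G|.$$
\item Let $M_1,M_2$ be $d\times d$ integer matrices with $M_2-M_1$ nonsingular. There is $c=c(M_1,M_2,\eps)>0$ such that, if $A\subseteq[N]^d$ has size $\alpha N^d$, then at least $cN^d$ vectors $n\in\Z^d\cap[-N,N]^d$ satisfy
$$|A\cap(A-M_1n)\cap(A-M_2n)|>(\alpha^3-\eps)N^d.$$
\end{enumerate}
\end{thm}

This proves Conjectures 1.21 and 1.22 of \cite{A}, which ask for one nonzero popular difference when $|G|$ or $N$ is large. A nonzero matrix annihilates only $O(N^{d-1})$ of the vectors in (ii). So for nonzero $M_1,M_2$ and large $N$ one can also require $M_1n,M_2n\neq0$, as conjectured for $d=2$ in \cite[Conjecture 7.6]{ABS}. Popular differences were previously obtained when all three maps are invertible \cite{BSST}; see also \cite{Kov}.

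\subsection{Remarks on the proofs}

Theorems \ref{abs} and \ref{ack} were proved using eigenfunctions with non-constant eigenvalues and the Conze--Lesigne factor. Under \eqref{hyp}, ordinary eigenfunctions of $R$ and $S$ already control the averages, and we use nothing else. This comes from the van der Corput argument of Furstenberg and Weiss \cite{FW}; for $m=1$, a qualitative version is contained in \cite[Section 3]{CZ}. We combine it with the almost periodic weights of Frantzikinakis \cite{Fra}, an inequality of Chu \cite{Chu}, and a pigeonhole argument of the kind used in Green's regularity lemma \cite{Green}.

For necessity, we split according to the index of $\varphi(G)+\psi(G)$. If it is finite, we adapt the random constructions for corners from \cite{Chu,DS,Man,FSSSZ}. If it is infinite, the standard operation of co-induction makes ergodicity irrelevant. We then perturb a constant function on a system that generalizes the skew product of \cite[Theorem 2.1]{BHK}.

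The four-point example behind Theorem \ref{mult} uses a cocycle similar in form to those of \cite[Example 3.1 and Section 6]{ABS}. It exploits non-symmetric bilinear forms, which also underlie the counterexample for rotated squares in \cite{BSST}.

\subsection{Structure of the paper}

Section \ref{prelim} fixes notation and collects tools. Theorem \ref{uniform} is proved in Section \ref{secuniform}, and Theorem \ref{main} in Section \ref{secmain}. Section \ref{secmult} treats multiplicative patterns, and Section \ref{secfin} treats $\Z^d$ and finite groups.

\section{Preliminaries}\label{prelim}

\subsection{Invariant means}

We write $\M_ga_g$ for the value of an invariant mean $\M$ on a bounded sequence $(a_g)_{g\in G}$, and $\M(E)=\M_g\ind_E(g)$. We use three standard facts. If the averages of $a_g$ converge along every F{\o}lner sequence, their limit is $\M_ga_g$. The lower Banach density of $E$ is the infimum of $\M(E)$ over all invariant means. This density is positive exactly when $E$ is syndetic. A subgroup of infinite index has mean zero, so
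\begin{equation}\label{thick}
\text{a finite union of subgroups of infinite index has thick complement.}
\end{equation}

For a bounded sequence $(w_g)$ in a Hilbert space, define $\M_gw_g$ by $\langle\M_gw_g,v\rangle=\M_g\langle w_g,v\rangle$. Then $\|\M_gw_g\|\le\M_g\|w_g\|$. The van der Corput lemma takes the following form.

\begin{lem}\label{vdc}
If $\gamma(h)=\M_g\langle w_{g+h},w_g\rangle$, then $\|\M_gw_g\|^2\le\M_h\gamma(h)$.
\end{lem}

\begin{proof}
By invariance, $\M_g\langle w_{g+h},w_{g+h'}\rangle=\gamma(h-h')$. Hence $\gamma$ is positive definite, and $\gamma(h)=\int\chi(h)\,d\tau(\chi)$ for a finite measure $\tau$ on $\widehat G$. For a finite nonempty $\Phi\subseteq G$,
$$\|\M_gw_g\|^2\le\M_g\Big\|\frac1{|\Phi|}\sum_{h\in\Phi}w_{g+h}\Big\|^2=\int\Big|\frac1{|\Phi|}\sum_{h\in\Phi}\chi(h)\Big|^2d\tau(\chi).$$
Along a F{\o}lner sequence, the right side tends to $\tau(\{1\})=\M_h\gamma(h)$.
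\end{proof}

\subsection{Eigenfunctions}

Let $R$ be a measure-preserving action of $G$, not necessarily ergodic. For $\chi\in\widehat G$, let $P^R_\chi$ be the orthogonal projection onto $\{u\in L^2:R_gu=\chi(g)u\text{ for all }g\}$. These spaces are mutually orthogonal. The mean ergodic theorem gives $P_\chi^Ru=\M_g\overline{\chi(g)}R_gu$, so $P^R_\chi$ maps $L^\infty$ into itself. Put
$$[u]_R=\sup_{\chi\in\widehat G}\|P^R_\chi u\|_2.$$
Wiener's lemma, applied to the spectral measure of $u$ and $v$, gives
\begin{equation}\label{wiener}
\M_h|\langle R_hu,v\rangle|^2=\sum_\chi|\langle P^R_\chi u,P^R_\chi v\rangle|^2\le[u]_R^2\,\|v\|_2^2.
\end{equation}

\subsection{Chu's inequality and Behrend's theorem}

\begin{lem}[\cite{Chu}, Lemma 1.6]\label{chu}
If $f\ge0$ is a bounded function on a probability space and $\mI_1,\mI_2$ are sub-$\sigma$-algebras, then $\int f\cdot\E(f|\mI_1)\cdot\E(f|\mI_2)\ge(\int f)^3$.
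\end{lem}

\begin{thm}[\cite{Beh}; cf.\ \cite{ABS}, Theorem 6.3]\label{behrend}
Let $c_0,c_1,c_2$ be nonzero integers with sum $0$. There are sets $Q\subseteq[n]$ of size $n^{1-o(1)}$, as $n\to\infty$, in which $c_0q_0+c_1q_1+c_2q_2=0$ holds only for $q_0=q_1=q_2$.
\end{thm}

\subsection{Symmetric notation}\label{notation}

Given $\varphi$ and $\psi$, put $(\varphi_0,\varphi_1,\varphi_2)=(0,\varphi,\psi)$ and
$$\delta_0=\varphi_1-\varphi_2,\qquad\delta_1=\varphi_2-\varphi_0,\qquad\delta_2=\varphi_0-\varphi_1.$$
Let $D_i=\delta_i(G)$, $N_i=\ker\delta_i$, and $H=\varphi(G)+\psi(G)$. Since $\delta_0+\delta_1+\delta_2=0$, we have $D_i+D_j=H$ for $i\ne j$. Condition (I) says that some $D_i$ has finite index. Condition (K) says that some $N_i+N_j$ with $i\neq j$ has finite index. We write
$$I_f(g)=\int T_{\varphi_0(g)}f\cdot T_{\varphi_1(g)}f\cdot T_{\varphi_2(g)}f\,d\mu.$$
This is unchanged if we permute the $\varphi_i$ or subtract the same homomorphism from all of them. Hence the three indices play symmetric roles.

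\section{Proof of Theorem \ref{uniform}}\label{secuniform}

Fix commuting actions $R,S$ satisfying \eqref{hyp}, and an invariant mean $\M$. We first show that only the large eigencomponents of $f$ affect the averages. We then construct a weight supported where those components barely move.

\subsection{Control by eigenfunctions}

\begin{lem}\label{control}
If $u,v\in L^\infty(\mu)$ satisfy $\|u\|_2,\|v\|_2\le1$ and $\xi\in\widehat G$, then
$$\big\|\M_g\,\xi(g)\,R_gu\cdot S_gv\big\|_2\le m\min\big([u]_R,[v]_S\big)^{1/2}.$$
\end{lem}

\begin{proof}
By \eqref{hyp}, the invariant $\sigma$-algebra of $(R_g^{-1}S_g)$ is generated by at most $m$ atoms $C_i$, each of measure at least $1/m$. For $w_g=\xi(g)R_gu\cdot S_gv$ we have
$$\langle w_{g+h},w_g\rangle=\xi(h)\int R_hu\cdot\overline u\cdot R_g^{-1}S_g(S_hv\cdot\overline v)\,d\mu.$$
By the mean ergodic theorem,
$$\gamma(h):=\M_g\langle w_{g+h},w_g\rangle=\xi(h)\sum_i\frac{\langle R_hu,\ind_{C_i}u\rangle\,\langle S_hv,\ind_{C_i}v\rangle}{\mu(C_i)}.$$
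Thus $|\gamma(h)|\le m\sum_i|\langle R_hu,\ind_{C_i}u\rangle|$. By Cauchy--Schwarz and \eqref{wiener}, $\M_h|\gamma(h)|\le m^2[u]_R$. In the same way $\M_h|\gamma(h)|\le m^2[v]_S$. Now apply Lemma \ref{vdc}.
\end{proof}

\subsection{Weights on Bohr sets}

For bounded $\nu:G\to[0,\infty)$, write $R_\nu u=\M_g\nu(g)R_gu$, and define $S_\nu$ likewise.

\begin{lem}\label{weight}
Let $\Xi\subseteq\widehat G$ be finite, let $0<\rho\le1$, and put $q=\lceil13/\rho\rceil$. There is $\nu:G\to[0,\infty)$ such that
\begin{enumerate}[(i)]
\item $\nu$ vanishes outside $B(\Xi,\rho)$, and $\M_g\nu(g)=1$;
\item $\nu=\sum_{\xi\in\widehat G}c_\xi\xi$ with $\sum|c_\xi|\le q^{|\Xi|}$;
\item $\int f\cdot R_\nu f\cdot S_\nu f\,d\mu\ge(\int f\,d\mu)^3$ for every measurable $f:X\to[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi(g)=(\chi(g))_{\chi\in\Xi}$, and let $K\le(S^1)^\Xi$ be the closure of $\pi(G)$, with Haar probability measure $m_K$. Put $U=\{z\in K:|z_\chi-1|<\rho/2\text{ for all }\chi\}$. Cut $S^1$ into $q$ equal arcs, each of length less than $\rho/2$. One of the resulting boxes meets $K$ in a set of measure at least $q^{-|\Xi|}$, and a translate of this set lies in $U$. So $m_K(U)\ge q^{-|\Xi|}$. Let $\beta=\ind_U/m_K(U)$ and
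$$\nu(g)=\int_K\beta(z\pi(g))\beta(z)\,dm_K(z)=\sum_{\lambda\in\widehat K}|\widehat\beta(\lambda)|^2\lambda(\pi(g)).$$
The first expression gives the support of $\nu$. The second gives $\M_g\nu(g)=1$ and (ii), because $\pi(G)$ is dense in $K$ and $\|\beta\|_2^2=1/m_K(U)$.

For (iii), let $\mI_1$ be the invariant $\sigma$-algebra of the action $(x,z)\mapsto(R_gx,z\pi(g))$ on $(X\times K,\mu\times m_K)$, and put $F_1=\E(f\otimes\beta|\mI_1)$. The rotation on $K$ is ergodic, so $\E(1\otimes\beta|\mI_1)=1$. Consequently, for $C\in\mI_1$,
$$\int_CF_1\cdot(1\otimes\beta)=\int_CF_1=\int_Cf\otimes\beta.$$
This says that $F_1$ is the conditional expectation of $f\otimes1$ on $\mI_1$ for the probability measure $\mu\times\beta m_K$. For $u\in L^2(\mu)$, the mean ergodic theorem gives $\langle F_1,u\otimes\beta\rangle=\M_g\nu(g)\langle R_gf,u\rangle$. Hence
$$\int_KF_1(x,z)\beta(z)\,dm_K(z)=R_\nu f(x).$$
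Define $F_2$ in the same way from $S$. On $X\times K\times K$ with the measure $\mu\times\beta m_K\times\beta m_K$, both $F_1(x,z_1)$ and $F_2(x,z_2)$ are conditional expectations of $f(x)$. Lemma \ref{chu} gives (iii) after integrating out $z_1$ and $z_2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $\alpha=\int f\,d\mu$ and $\eta=\eps/24$. Decreasing $\rho$, we may assume $\rho\le\eta$. With $q=\lceil13/\rho\rceil$, define
$$\theta_0=1,\qquad W_j=q^{r+2\theta_j^{-2}},\qquad\theta_{j+1}=\Big(\frac{\eta}{mW_j}\Big)^2.$$
Since $W_j\ge1/\theta_j$, the $\theta_j$ decrease and the $W_j$ increase. The sets
$$\Xi_j=\Xi\cup\{\chi:\|P^R_\chi f\|_2\ge\theta_j\}\cup\{\chi:\|P^S_\chi f\|_2\ge\theta_j\}$$
are nested, and $|\Xi_j|\le r+2\theta_j^{-2}$ by Bessel's inequality. By the pigeonhole principle, some $j$ with $0\le j\le J:=\lfloor2\eta^{-2}\rfloor$ satisfies
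$$\sum_{\chi\in\Xi_{j+1}\setminus\Xi_j}\big(\|P^R_\chi f\|_2^2+\|P^S_\chi f\|_2^2\big)\le\eta^2.$$
Write $f=u_1+u_2+u_3$, where $u_1=\sum_{\chi\in\Xi_j}P^R_\chi f$ and $u_2=\sum_{\chi\in\Xi_{j+1}\setminus\Xi_j}P^R_\chi f$. All three pieces are bounded and have $L^2$-norm at most $1$. They satisfy
\begin{equation}\label{pieces}
\|R_gu_1-u_1\|_2\le\eta\ \text{ for }g\in B(\Xi_j,\rho),\qquad\|u_2\|_2\le\eta,\qquad[u_3]_R\le\theta_{j+1}.
\end{equation}
Decompose $f=v_1+v_2+v_3$ in the same way using $S$.

Let $\nu$ be the weight given by Lemma \ref{weight} for $\Xi_j$ and $\rho$, and set
$$L(u,v)=\M_g\,\nu(g)\int f\cdot R_gu\cdot S_gv\,d\mu.$$
Then $|L(u,v)|\le\|u\|_2\|v\|_2$, so $|L(u_2,f)|$ and $|L(u_1,v_2)|$ are at most $\eta$. Expanding $\nu$ into characters and applying Lemma \ref{control}, we see that $|L(u_3,f)|$ and $|L(u_1,v_3)|$ are at most $W_jm\theta_{j+1}^{1/2}=\eta$. By \eqref{pieces}, $L(u_1,v_1)$ is within $2\eta$ of $\int fu_1v_1\,d\mu$. These five terms add up to $L(f,f)$, so
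$$\Big|L(f,f)-\int fu_1v_1\,d\mu\Big|\le6\eta.$$
Next, $R_\nu u_3=\sum_\xi c_\xi P^R_{\overline\xi}u_3$ has norm at most $W_j\theta_{j+1}\le\eta$. Together with \eqref{pieces}, this gives $\|R_\nu f-u_1\|_2\le3\eta$. Similarly $\|S_\nu f-v_1\|_2\le3\eta$. By Lemma \ref{weight}(iii),
$$L(f,f)\ge\int f\cdot R_\nu f\cdot S_\nu f\,d\mu-12\eta\ge\alpha^3-\frac\eps2.$$

Let $E$ be the set in the theorem. On the support of $\nu$, which lies in $B(\Xi,\rho)$, we have $\int f\cdot R_gf\cdot S_gf\,d\mu\le\alpha^3-\eps+2\cdot\ind_E(g)$. Since $\nu\le W_J$, it follows that $L(f,f)\le\alpha^3-\eps+2W_J\M(E)$. Hence $\M(E)\ge\eps/(4W_J)$. The mean $\M$ was arbitrary, and $W_J$ depends only on $m,r,\rho,\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We use the notation of Subsection \ref{notation}.

\subsection{Sufficiency}\label{suff}

Let $f=\ind_A$. Suppose that (I) holds and the system is ergodic. By symmetry, we may assume that $(\psi-\varphi)(G)$ has finite index $m$. If $C$ is invariant under this subgroup and $\mu(C)>0$, then $m$ translates of $C$ form a $G$-invariant set, so $\mu(C)\ge1/m$. Theorem \ref{uniform}, with $R_g=T_{\varphi(g)}$, $S_g=T_{\psi(g)}$, and $\Xi=\emptyset$, gives the conclusion.

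Now suppose that (K) holds, and let the system be arbitrary. We extend the two-parameter averaging argument of \cite[Section 7]{ABS}. By symmetry, assume that $G_0=\ker\psi+\ker\varphi$ has finite index. For $s\in\ker\psi$ and $t\in\ker\varphi$,
$$I_f(s+t)=\int f\cdot T_{\varphi(s)}f\cdot T_{\psi(t)}f\,d\mu.$$
Let $\mI_1$ and $\mI_2$ be the invariant $\sigma$-algebras of $\varphi(\ker\psi)$ and $\psi(\ker\varphi)$. By the mean ergodic theorem, there is a finite $\Phi_1\subseteq\ker\psi$ such that the average of $T_{\varphi(s)}f$ over any translate of $\Phi_1$ in $\ker\psi$ is at $L^2$-distance less than $\eps/2$ from $\E(f|\mI_1)$. Choose $\Phi_2\subseteq\ker\varphi$ similarly. By Lemma \ref{chu}, every translate of $\Phi_1+\Phi_2$ in $G_0$ contains some $g$ with $I_f(g)>\mu(A)^3-\eps$. As $G_0$ has finite index, the set of such $g$ is syndetic in $G$.

\subsection{Two reductions}

\begin{lem}[Co-induction]\label{coinduce}
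Let $D\le G$ have infinite index, and let $(Y,\lambda,(S_h)_{h\in D})$ be a $D$-system. There are a weakly mixing $G$-system $(X,\mu,(T_g))$ and a measure-preserving map $\pi:X\to Y$ with $\pi\circ T_h=S_h\circ\pi$ for $h\in D$. Moreover, the families $(\pi\circ T_g)_{g\in C}$, for $C\in G/D$, are independent.
\end{lem}

\begin{proof}
Let $X$ consist of the maps $x:G\to Y$ with $x(g+h)=S_hx(g)$ for all $g\in G$ and $h\in D$. Restriction to a transversal identifies $X$ with $Y^{G/D}$. Let $\mu$ be the product measure. It does not depend on the transversal, so it is preserved by $(T_gx)(g')=x(g'+g)$. Put $\pi(x)=x(0)$. A set depending on finitely many cosets is independent of one of its translates, because $G/D$ is infinite. By approximation, every invariant set $A$ has $\mu(A)=\mu(A)^2$, so $X$ is ergodic. The same argument applied to $Y\times Y$ shows that $X\times X$ is ergodic.
\end{proof}

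For the trivial action on a probability space $\Omega$, this is the Bernoulli shift $\Omega^{G/D}$. Recall that the product of a weakly mixing system and an ergodic system is ergodic.

\begin{lem}\label{sets}
Let $G$ be infinite and let $f:X\to[0,1]$ be a measurable function on a $G$-system. There are a $G$-system $(X',\mu',(T'_g))$, ergodic if $X$ is, and a set $A\subseteq X'$ such that
$$\mu'\Big(\bigcap_{h\in\Phi}(T'_h)^{-1}A\Big)=\int\prod_{h\in\Phi}T_hf\,d\mu\qquad\text{for every finite }\Phi\subseteq G.$$
\end{lem}

\begin{proof}
Take $X'=X\times[0,1]^G$ and $A=\{(x,\omega):\omega(0)<f(x)\}$.
\end{proof}

To disprove the large intersections property for $\varphi_1,\dots,\varphi_k$, it therefore suffices to find an ergodic system, a function $f:X\to[0,1]$, and $\eps>0$ such that, for a thick set of $g$, the points $0,\varphi_1(g),\dots,\varphi_k(g)$ are distinct and $\int f\prod_iT_{\varphi_i(g)}f\,d\mu\le(\int f\,d\mu)^{k+1}-\eps$.

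\subsection{A Bernoulli counterexample}\label{bernoulli}

Suppose that (I) fails. For a finite set $\Omega$ with uniform measure, the system
$$X_\Omega=\Omega^{G/D_0}\times\Omega^{G/D_1}\times\Omega^{G/D_2}$$
is ergodic. Let $\omega_i:X_\Omega\to\Omega$ be the coordinate of the $i$-th factor at the zero coset. Then $\omega_i\circ T_h$ is its coordinate at $h+D_i$.

\begin{prop}\label{triforce}
Suppose that \textup{(I)} fails and $H$ has finite index. For every $l<4$ there are an ergodic system and a set $A$ with $0<\mu(A)<1$ such that $I_{\ind_A}(g)\le\mu(A)^l$ for a thick set of $g$.
\end{prop}

\begin{proof}
For $j\ne i$, the subgroup $\delta_j^{-1}(D_i)$ has quotient isomorphic to $H/D_i$, which is infinite. Let $g$ lie outside all these subgroups. By \eqref{thick}, such $g$ form a thick set. For each $i$, the two cosets $\varphi_j(g)+D_i$ with $j\ne i$ coincide, and they differ from $\varphi_i(g)+D_i$. Hence the values of $(\omega_0,\omega_1,\omega_2)$ at the points $T_{\varphi_j(g)}x$, $j=0,1,2$, are
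\begin{equation}\label{three}
(y_0',y_1,y_2),\qquad(y_0,y_1',y_2),\qquad(y_0,y_1,y_2'),
\end{equation}
where the six variables are independent and uniform on $\Omega$.

We now choose the set as in \cite{FSSSZ}. Take $Q\subseteq[n]$ from Theorem \ref{behrend} for the equation $q_0-2q_1+q_2=0$. Let $N=2n+1$, $\Omega=\Z/N\Z$, and
$$B=\{(y,y+q,y+2q):y\in\Omega,\ q\in Q\},\qquad A=\{(\omega_0,\omega_1,\omega_2)\in B\}.$$
Then $\mu(A)=|Q|/N^2=N^{-1-o(1)}$. Suppose the triples \eqref{three} lie in $B$, with differences $q_0,q_1,q_2$. Then $y_2-y_1=q_0$, $y_2-y_0=2q_1$, and $y_1-y_0=q_2$. So $q_0+q_2=2q_1$ modulo $N$, hence in $\Z$, and $q_0=q_1=q_2$. All six variables are now determined by $y_0$ and $q_0$. Therefore $I_{\ind_A}(g)\le N|Q|/N^6\le N^{-4}$, which is at most $\mu(A)^l$ for large $n$.
\end{proof}

\subsection{A non-ergodic counterexample}\label{skew}

For any $\varphi,\psi$, define
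$$\Gamma=\{(x+\varphi_0(g),x+\varphi_1(g),x+\varphi_2(g)):x,g\in G\}\le G^3,$$
and let $\Sigma\le\widehat G^3$ be its annihilator. Let $V=\{z\in(S^1)^3:z_0z_1z_2=1\}$. Equip $Y=\Sigma\times V$ with Haar measure and the action
$$T_h(\chi,z)=\big(\chi,(\chi_i(h)z_i)_{i=0}^2\big).$$
Put $F_i(\chi,z)=\operatorname{Re}z_i$. Finally, let $K_i=\delta_j(N_i)$ for $j\ne i$. The choice of $j$ does not matter, since the two maps $\delta_j$ with $j\neq i$ are negatives of each other on $N_i$. In particular $K_i\subseteq D_j$ for both $j\ne i$.

\begin{lem}\label{correlations}
Each $F_i$ has integral zero. For $h,h',h'',g\in G$:
\begin{enumerate}[(i)]
\item $\int T_hF_i\cdot T_{h'}F_j$ equals $\frac12\ind_{K_i}(h-h')$ if $i=j$, and equals $0$ otherwise;
\item $\int T_hF_i\cdot T_{h'}F_j\cdot T_{h''}F_k\ge0$ for all $i,j,k$;
\item $\int T_{\varphi_0(g)}F_0\cdot T_{\varphi_1(g)}F_1\cdot T_{\varphi_2(g)}F_2=\frac14$.
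\end{enumerate}
\end{lem}

\begin{proof}
Expand $F_i=(z_i+z_i^{-1})/2$. A monomial $z_0^{e_0}z_1^{e_1}z_2^{e_2}$ has integral $1$ over $V$ if $e_0=e_1=e_2$, and $0$ otherwise. So $\int F_i=0$, and the integral in (i) vanishes for $i\ne j$. For $i=j$ it is $\frac12\operatorname{Re}\int_\Sigma\chi_i(h-h')\,d\chi$. By duality,
$$\int_\Sigma\chi_0(h_0)\chi_1(h_1)\chi_2(h_2)\,d\chi=\ind_\Gamma(h_0,h_1,h_2).$$
Consider the vector with $u$ in position $i$ and zeros elsewhere. It belongs to $\Gamma$ exactly when $u=\varphi_i(g)-\varphi_j(g)$ for some $g\in N_i$, where $j\neq i$; that is, when $u\in K_i$. This proves (i).

In a product of three factors, only the monomials $(z_0z_1z_2)^{\pm1}$ survive. So the integral in (ii) vanishes unless $i,j,k$ are distinct, and $\int\prod_iT_{h_i}F_i=\frac14\ind_\Gamma(h_0,h_1,h_2)$. This gives (ii) and (iii).
\end{proof}

The pair correlations in (i) contribute to $I_f(g)$ when $g$ lies in one of the nine subgroups $L_{ij}=\delta_j^{-1}(K_i)$. These need not all have infinite index when (K) fails. For example, if $\varphi(s,t)=(s,t)$ and $\psi(s,t)=(t,0)$ on $\Z^2$, then $L_{11}=\Z^2$. However, there is at most one exception.

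\begin{lem}\label{onebad}
Suppose that \textup{(K)} fails. Then $L_{ij}$ has infinite index for $i\ne j$, and at most one of $L_{00},L_{11},L_{22}$ has finite index.
\end{lem}

\begin{proof}
For $i\ne j$ we have $L_{ij}=\delta_j^{-1}(\delta_j(N_i))=N_i+N_j$, which has infinite index. Suppose that $L_{ii}$ and $L_{jj}$ both have finite index. Then $D_i\cap K_i$ has finite index in $D_i$, and $D_j\cap K_j$ has finite index in $D_j$. By the first fact, $D_j\cap D_i\cap K_i$ has finite index in $D_j\cap D_i$. By the second fact and the inclusion $K_j\subseteq D_i$, the group $D_j\cap D_i$ has finite index in $D_j$. Hence $D_j\cap K_i$ has finite index in $D_j$. This means that $L_{ij}$ has finite index, a contradiction.
\end{proof}

\begin{prop}\label{nonergodic}
Suppose that \textup{(K)} fails. There is $f:Y\to[0,1]$ with integral $\frac12$ such that, for a thick set of $g$, the points $0,\varphi(g),\psi(g)$ are distinct and $I_f(g)\le\frac18\big(1-\frac1{1250}\big)$.
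\end{prop}

\begin{proof}
By Lemma \ref{onebad} and symmetry, we may assume that every $L_{ij}$ with $(i,j)\neq(0,0)$ has infinite index. Let $g$ lie outside these eight subgroups; such $g$ form a thick set. Each $N_i$ is contained in one of them, so the three points are distinct. Put
$$f=\tfrac12(1-c_0F_0-c_1F_1-c_2F_2),\qquad c_0=\tfrac1{25},\quad c_1=c_2=\tfrac25.$$
Then $0\le f\le1$. By Lemma \ref{correlations},
\[8I_f(g)\le1+\frac12\sum_{i,j}c_i^2\,\ind_{L_{ij}}(g)-\frac{c_0c_1c_2}4\le1+\frac{c_0^2}2-\frac{c_0c_1c_2}4=1-\frac1{1250}.\qedhere\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sufficiency statements were proved in Subsection \ref{suff}. If (K) fails, then $G$ is infinite, and Proposition \ref{nonergodic} with Lemma \ref{sets} gives a counterexample among general $G$-systems. This proves the last assertion.

Suppose that both (I) and (K) fail. If $H$ has finite index, apply Proposition \ref{triforce} with $3<l<4$. If $H$ has infinite index, restrict the action on $Y$ to $H$ and apply Lemma \ref{coinduce}. We obtain an ergodic $G$-system and an $H$-equivariant map $\pi$ from it to $Y$. Since $\varphi$ and $\psi$ take values in $H$, the function $f$ of Proposition \ref{nonergodic} satisfies $I_{f\circ\pi}(g)=I_f(g)$ for all $g$. Lemma \ref{sets} finishes the proof.
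\end{proof}

\section{Multiplicative patterns}\label{secmult}

By unique factorization, $(\Q_{>0},\cdot)$ is isomorphic to $G=\bigoplus_{j\in\N}\Z$, which we write additively. The subgroup $aG$ has finite index only if $|a|=1$. Given finitely many values, the set of $g$ in which each of them occurs as a coordinate is thick. Indeed, one can translate a finite set by placing these values beyond the supports of its elements. The same applies when we write $G=\bigoplus_{j\in\N}\Z^2$.

\subsection{Three points}

\begin{proof}[Proof of Theorem \ref{exponent}]
In case (i), the exponent $3$ is admissible by Theorem \ref{main}. No smaller one is, as the set $\{\omega:\omega(0)=1\}$ in the Bernoulli shift $\{0,1\}^G$ shows.

In case (ii), we have $H=G$ and (I) fails. Theorem \ref{cz}, with $R_g=T_{-ag}$ and $S_g=T_{(a-b)g}$, shows that $4$ is admissible. Proposition \ref{triforce} excludes every smaller exponent.

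For (iii), write $a=da'$ and $b=db'$ with $d=\gcd(a,b)>1$. We co-induce a version of the example in \cite[Theorem 2.1]{BHK}. Regard characters as maps to $\T=\mathbb R/\Z$, and let $dG$ act on $\widehat G\times\T$ by $S_{dg}(\chi,y)=(\chi,y+\chi(g))$. For $g\ne0$, the variable $\chi(g)$ is uniform on $\T$. By Lemma \ref{coinduce}, each Borel set $B\subseteq\T$ therefore gives a set $A$ of the same measure in an ergodic $G$-system, with
\begin{equation}\label{circle}
\mu(A\cap T_{ag}^{-1}A\cap T_{bg}^{-1}A)=\int_{\T^2}\ind_B(y)\ind_B(y+a't)\ind_B(y+b't)\,dy\,dt\qquad(g\ne0).
\end{equation}
Take $Q\subseteq[n]$ from Theorem \ref{behrend} for $(c_0,c_1,c_2)=(b'-a',-b',a')$. Put $s=\sum|c_i|$ and
$$B=\Big\{\frac{q+e}{2sn}:q\in Q,\ 0\le e<\frac1{2s}\Big\},$$
so that $\mu(A)=|Q|/(4s^2n)=n^{-o(1)}$. Suppose the three points in \eqref{circle} lie in $B$, and write them as $(q_i+e_i)/(2sn)$. Then $\sum c_i(q_i+e_i)$ is a multiple of $2sn$ of absolute value less than $2sn$, so it vanishes. Since $|\sum c_ie_i|<\frac12$, we get $\sum c_iq_i=0$, and the $q_i$ are equal. Thus $a't$ is within $1/(4s^2n)$ of $0$. So \eqref{circle} is at most $1/n$, which is below $\mu(A)^l$ for large $n$.
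\end{proof}

\subsection{Patterns with a point away from both ends}

After a translation, a family of powers is described by a finite set $\mA\subseteq\Z$ with least element $0$, and the relevant correlation is $\int\prod_{i\in\mA}T_{ig}f\,d\mu$. Let $b=\max\mA$.

\begin{prop}\label{interior}
If $\mA$ contains some $a$ with $2\le a\le b-2$, then the large intersections property fails.
\end{prop}

\begin{proof}
We construct an ergodic system and a real function $F$, with $|F|\le3$ and $\int F=0$, such that the following holds whenever some coordinate of $g$ equals $1$:
\begin{enumerate}[(a)]
\item $\int T_{ig}F\cdot T_{jg}F=0$ for distinct $i,j\in\mA$;
\item $\int T_{ig}F\cdot T_{jg}F\cdot T_{kg}F\ge0$ for $i,j,k\in\mA$, and $\int F\cdot T_{ag}F\cdot T_{bg}F\ge\frac14$.
\end{enumerate}
Given this, $f=\frac12(1-tF)$ satisfies
$$2^{|\mA|}\int\prod_{i\in\mA}T_{ig}f\,d\mu\le1-\frac{t^3}4+O_{\mA}(t^4)$$
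uniformly on a thick set. We then take $t>0$ small and apply Lemma \ref{sets}. To construct $F$, let $\varphi(g)=ag$ and $\psi(g)=bg$.

\emph{Case 1: $d=\gcd(a,b)>1$.} Restrict the system $Y$ of Subsection \ref{skew} to $dG$, apply Lemma \ref{coinduce}, and let $F=(F_0+F_1+F_2)\circ\pi$. Consider a product of two or three translates of $F$. If the translations do not all lie in one coset of $dG$, some factor is independent of the others, and the integral vanishes. Otherwise the integral can be computed in $Y$. Here every $K_i$ is trivial, so Lemma \ref{correlations} gives (a) and (b).

\emph{Case 2: $\gcd(a,b)=1$.} The numbers $(d_0,d_1,d_2)=(b-a,b,a)$ are pairwise coprime and at least $2$, and $D_i=d_iG$. On the system $X_{\{\pm1\}}$ of Subsection \ref{bernoulli}, let $F=\omega_1\omega_2+\omega_0\omega_2+\omega_0\omega_1$. Every product of translates of the $\omega_i$ has integral $0$ or $1$, and
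$$\omega_1\omega_2\cdot T_{ag}(\omega_0\omega_2)\cdot T_{bg}(\omega_0\omega_1)=1.$$
This gives (b). Since $g$ has a coordinate equal to $1$, we have $ig+D_s=jg+D_s$ only if $d_s$ divides $i-j$. So a nonzero term in (a) forces two of the $d_s$, and hence their product, to divide $i-j$. That product is at least $a(b-a)>b$, whereas $0<|i-j|\le b$. This proves (a).
\end{proof}

\subsection{The pattern $\{0,1,n,n+1\}$}

Fix $n\ge2$ and write $G=\bigoplus_{j\in\N}\Z^2$. For an integer $v$, let $\bar v$ and $v^*$ be the residues of $v$ and $\lfloor v/n\rfloor$ modulo $n$. Both depend only on $v$ modulo $n^2$. Define
$$\theta:(\Z/n^2\Z)^2\to(\Z/n\Z)^3,\qquad\theta(v,w)=(\bar v\bar w,\ \bar vw^*,\ v^*\bar w).$$
Since $(v+ns)^*=v^*+\bar s$, we have
\begin{equation}\label{digits}
\theta(v+ns,w+nt)-\theta(v,w)=(0,\ \bar v\bar t,\ \bar s\bar w).
\end{equation}
Let $Z=((\Z/n^2\Z)^2)^{\N}$. On $X_n=Z\times(\Z/n\Z)^3$ with Haar measure, define an action of $G$ by
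$$T_g(z,y)=\Big(z+g,\ y+\sum_j\big(\theta(z_j+g_j)-\theta(z_j)\big)\Big).$$
Only finitely many terms of the sum are nonzero.

\begin{lem}\label{ergodic}
The system $X_n$ is ergodic.
\end{lem}

\begin{proof}
Expand an invariant $L^2$ function as $\sum_\lambda\Phi_\lambda(z)\lambda(y)$, over the characters $\lambda$ of $(\Z/n\Z)^3$. Each term is invariant. Using the $g$ supported on the first $J$ coordinates, we obtain
$$\Phi_\lambda(z)=\Psi_J(z)\prod_{j\le J}\overline{\lambda(\theta(z_j))},$$
where $\Psi_J$ depends only on $(z_j)_{j>J}$ and has the same norm as $\Phi_\lambda$. If $\lambda$ is trivial, then $\Phi_\lambda$ is constant by the zero-one law.

The values of $\theta$ at $(0,0)$, $(1,1)$, $(1,n)$, $(n,1)$ are zero and the three standard generators. So for nontrivial $\lambda$, the function $\lambda\circ\theta$ is not constant, and its mean has modulus $\tau<1$. If $u$ depends only on the first $J_0$ coordinates, then $|\langle\Phi_\lambda,u\rangle|\le\tau^{J-J_0}\|\Phi_\lambda\|_2\|u\|_2$ for all $J>J_0$. Hence $\Phi_\lambda=0$.
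\end{proof}

Call $g$ \emph{good} if each of $(1,0)$, $(0,1)$, $(n,0)$, $(0,n)$ occurs among its coordinates. The good elements form a thick set. Put $(b_0,b_1,b_2,b_3)=(0,1,n,n+1)$, and let $(r_i,p_i,q_i)$ be the $y$-coordinate of $T_{b_ig}(z,y)$. Writing $g_j=(s_j,t_j)$ and $z_j=(v_j,w_j)$, set
$$d=\sum_j\bar v_j\bar t_j,\qquad e=\sum_j\bar s_j\bar w_j,\qquad\kappa=\sum_j\bar s_j\bar t_j.$$
Note that $\kappa$ depends only on $g$.

\begin{lem}\label{law}
For every $g$ we have $r_1=r_0+d+e+\kappa$ and
$$(r_2,p_2,q_2)=(r_0,\,p_0+d,\,q_0+e),\qquad(r_3,p_3,q_3)=(r_1,\,p_1+d+\kappa,\,q_1+e+\kappa).$$
If $g$ is good, then $r_0,p_0,q_0,d,e,p_1,q_1$ are independent and uniform on $\Z/n\Z$.
\end{lem}

\begin{proof}
The formula for $r_1$ comes from expanding $(\bar v_j+\bar s_j)(\bar w_j+\bar t_j)$. The other two follow from \eqref{digits}, applied at $z$ and at $z+g$.

Let $g$ be good, and pick one coordinate carrying each of the four required values. The coordinate with $g_j=(0,1)$ contributes $(\bar v_j,0)$ to $(d,e)$, and the one with $g_j=(1,0)$ contributes $(0,\bar w_j)$. So $(d,e)$ is uniform. The coordinates with $g_j=(0,n)$ and $g_j=(n,0)$ do not affect $(d,e)$. By \eqref{digits}, they contribute $(\bar v_j,0)$ and $(0,\bar w_j)$, respectively, to $(p_1-p_0,q_1-q_0)$. Hence $(d,e,p_1-p_0,q_1-q_0)$ is uniform. It is a function of $z$, so it is independent of $y=(r_0,p_0,q_0)$.
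\end{proof}

\begin{prop}\label{four}
For $n\ge2$, the family $\{g,ng,(n+1)g\}$ does not have the large intersections property in $G$.
\end{prop}

\begin{proof}
We work in the ergodic system $X_n\times\{\pm1\}^{G/(n+1)G}$. Let $\xi$ be the coordinate of the second factor at the zero coset. On $\Z/n\Z$, let $h=\ind_{\{0\}}-1/n$. This function has mean zero and satisfies
\begin{equation}\label{h}
\E_p\,h(p)h(p+x)=\frac{h(x)}n,\qquad\E_p\,h(p)^2=\frac{n-1}{n^2}.
\end{equation}
With $y=(r,p,q)$, define
$$u=h(p)+h(q),\qquad u'=h(p+r)-h(q+r),\qquad F=\xi u+n^{-2}u'.$$
Then $|u'|\le1$, $|F|\le3$, and $\E F=0$. Fix a good $g$, and use a subscript $i$ for composition with $T_{b_ig}$. The elements $0,g,ng$ are distinct modulo $(n+1)G$. So $\xi_0,\xi_1,\xi_2$ are independent signs, and $\xi_3=\xi_0$.

We claim that $\E\prod_{i\in I}F_i=0$ for every nonempty proper subset $I$ of $\{0,1,2,3\}$. Condition on the signs and on $r_0,d,e$. By Lemma \ref{law}, the pair $(F_0,F_2)$ is then a function of $(p_0,q_0)$, and $(F_1,F_3)$ is a function of $(p_1,q_1)$. These pairs are conditionally independent, and each $F_i$ has conditional mean zero. This proves the claim unless $I=\{i,i+2\}$ with $i\in\{0,1\}$. In that case Lemma \ref{law} shows that $r_i,p_i,q_i,p_{i+2},q_{i+2}$ are independent and uniform, with $r_{i+2}=r_i$. Averaging over $(p_i,q_i)$ gives zero again.

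For the full product, averaging over the signs gives
$$\E\,F_0F_1F_2F_3=n^{-4}\,\E\,u_0u_1'u_2'u_3+n^{-8}\,\E\,u_0'u_1'u_2'u_3'.$$
By Lemma \ref{law},
\begin{align*}
p_2+r_2&=p_0+(r_0+d),&q_2+r_2&=q_0+(r_0+e),\\
p_1+r_1&=p_3+(r_0+e),&q_1+r_1&=q_3+(r_0+d).
\end{align*}
The roles of $d$ and $e$ are exchanged between the two lines. Thus \eqref{h} gives
$$\E(u_0u_2'\mid r_0,d,e)=\frac{h(r_0+d)-h(r_0+e)}n=-\E(u_3u_1'\mid r_0,d,e).$$
By conditional independence,
$$\E\,u_0u_1'u_2'u_3=-\frac1{n^2}\,\E\big(h(r_0+d)-h(r_0+e)\big)^2=-\frac{2(n-1)}{n^4}.$$
Hence $\E\,F_0F_1F_2F_3\le(1-2(n-1))n^{-8}\le-n^{-8}$. The function $f=\frac12(1+F/3)$ takes values in $[0,1]$ and has integral $\frac12$. For every good $g$,
$$\int f\cdot T_gf\cdot T_{ng}f\cdot T_{(n+1)g}f\,d\mu\le\frac1{16}\Big(1-\frac1{81n^8}\Big).$$
Lemma \ref{sets} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
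The case $k=1$ follows from the mean ergodic theorem, and the case $k=2$ from Theorem \ref{exponent}. For $k\ge3$, translate $\{0,a_1,\dots,a_k\}$ to a set $\mA$ with least element $0$ and greatest element $b$. If Proposition \ref{interior} does not apply, then $\mA\subseteq\{0,1,b-1,b\}$. Since $|\mA|\ge4$, equality holds and $b\ge3$. Proposition \ref{four} then applies with $n=b-1$.
\end{proof}

\section{Patterns in $\Z^d$ and in finite groups}\label{secfin}

\begin{proof}[Proof of Corollary \ref{Zd}]
An integer matrix has an image of finite index exactly when it is nonsingular. The kernels of two matrices in $\Z^d$ have a sum of finite index exactly when their rational kernels span $\Q^d$. Taking orthogonal complements, this means that the row spaces meet only in $0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finitary}]
We may assume $\eps\le1$. For (i), let $X=G$ with the uniform measure, $R_gx=x+\varphi(g)$, and $S_gx=x+\psi(g)$. The sets in \eqref{hyp} are unions of cosets of $(\psi-\varphi)(G)$, so \eqref{hyp} holds. In a finite group, lower Banach density is normalized cardinality. Thus (i) is Theorem \ref{uniform} with $f=\ind_A$ and $\Xi=\emptyset$.

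For (ii), identify $[N]^d$ with $G=(\Z/N\Z)^d$, and use the same actions with $\varphi=M_1$ and $\psi=M_2$. The index of $(M_2-M_1)G$ is at most $m=|\det(M_2-M_1)|$. Choose $C\ge1$ with $\|M_in\|_\infty\le C\|n\|_\infty$ for $i=1,2$. Let $\Xi$ consist of the $d$ characters $g\mapsto e^{2\pi ig_j/N}$, and put $\rho=\eps/(4dC)$.

By Theorem \ref{uniform}, there are at least $c(m,d,\rho,\eps/2)N^d$ elements $g\in B(\Xi,\rho)$ for which more than $(\alpha^3-\eps/2)N^d$ points $x$ satisfy $x,x+M_1g,x+M_2g\in A$ modulo $N$. Each such $g$ has a representative $n\in\Z^d$ with $\|n\|_\infty\le\rho N$. At most $2dC\rho N^d=\eps N^d/2$ points $x\in[N]^d$ have $x+M_1n$ or $x+M_2n$ outside $[N]^d$. Discarding them leaves more than $(\alpha^3-\eps)N^d$ configurations in $A\subseteq\Z^d$.
\end{proof}

\end{document}
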